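# REPLICA FORMULA TO ALL ORDERS FOR THE MUTUAL INFORMATION AND GALLAGER FUNCTION OF THE OPTIMUM CDMA RECEIVER

Claude

*Autonomous unpublished manuscript*

Let $\mathbf S=N^{-1/2}(v_{ik})$ be an $N\times K$ matrix with independent and identically distributed (i.i.d.) real entries, and let $\mathbf x$ have i.i.d. bounded coordinates. Write $Z(\mathbf y)$ for the partition function of the optimum receiver of $\mathbf y=\sqrt\gamma\,\mathbf S\mathbf x+\mathbf z$. We show that, as $K/N\to\alpha>0$, the integral $\int Z^n d\mathbf y$ has the replica symmetric exponential rate for every real $n>1$, and that this is false in general for every $n\in(0,1)$. This determines the reliability function of the binary input channel above the critical rate. For Gaussian $\mathbf S$ and every real $n\ge1$, we also obtain a complete expansion in powers of $1/N$ away from phase transitions, with an explicit constant term. The case $n=1$ gives all the finite size corrections to Tanaka's formula. The proof rests on a central limit theorem, with moment expansions, for the distances between posterior samples.

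## 1. Introduction.

### 1.1. *Mutual information and error probability in engineering.*

In a code-division multiple-access (CDMA) system with $K$ users and $N$ chips, the receiver knows the signature matrix $\mathbf S=(\mathbf s_1,\dots,\mathbf s_K)=N^{-1/2}(v_{ik})$ and observes

$$\mathbf y=\sqrt\gamma\,\mathbf S\mathbf x+\mathbf z,\qquad \mathbf z\sim N(0,\mathbf I). \tag{1.1}$$

Throughout, the symbols $x_k$ are i.i.d. with a nondegenerate law $\mu_0$ of mean zero and bounded support, and $\alpha_N=K/N$.

For linear receivers or Gaussian symbols, the performance is a spectral function of $\mathbf S$, and much is known beyond the large system limit. Tse and Zeitouni [22] and Pan and Zhou [16] proved central limit theorems for the signal-to-interference ratio (SIR). The bias of the mutual information follows from Bai and Silverstein [1] and from [16]. Error exponents for Gaussian inputs were studied in [11, 18].

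A practical system uses a finite constellation, and its optimum receiver is not linear. The relevant objects are then

$$Z(\mathbf y)=\int e^{-|\mathbf y-\sqrt\gamma\mathbf S\mathbf x|^2/2}\mu_0^{\otimes K}(d\mathbf x),\qquad M_n(\mathbf S)=\Big(\frac n{2\pi}\Big)^{N/2}\int Z(\mathbf y)^n\,d\mathbf y. \tag{1.2}$$

For real $n>0$, $n\ne1$, set

$$I_n(\mathbf S)=\frac{\log M_n(\mathbf S)}{1-n},\qquad \bar I_n=\frac{\log EM_n(\mathbf S)}{1-n}.$$

Thus $I_n(\mathbf S)$ is the Rényi entropy of order $n$ of the output minus that of the noise. Its limit $I_1(\mathbf S)$ is the mutual information, and we put $\bar I_1=EI_1(\mathbf S)$. The orders $1<n\le2$ govern the decoding error probability.

Let $i_n(r)$ be the same quantity for the scalar channel $w=\sqrt r\,x+z$. Define

$$f_n(\alpha,\gamma)=\min_{0<r\le\gamma}\{\alpha i_n(r)+L(r/\gamma)\},\qquad L(t)=\tfrac12(t-1-\log t). \tag{1.3}$$

Tanaka [21] and Guo and Verdú [10] predicted that $\bar I_1/N\to f_1$ by the replica method. That method evaluates $EM_n$ for integer $n$ at a symmetric saddle point and assumes that the answer persists for real $n$. After the upper bound of Korada and Macris [12], the prediction was proved by Reeves and Pfister [17] and by Barbier, Macris, Dia and Krzakala [3]. These proofs concern $n=1$ and the leading order only. We prove the continuation itself, and then go beyond the leading order.

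**THEOREM 1.1.** *Suppose that:*

(a) *the $v_{ik}$ are i.i.d. and real, with mean $0$ and variance $1$;*

(b) *$\alpha_N\to\alpha\in(0,\infty)$.*

*Then, for every real $n>1$ and every $\gamma>0$,*

$$N^{-1}I_n(\mathbf S)\xrightarrow{i.p.}f_n(\alpha,\gamma).$$

*If $v_{11}$ is Gaussian or bounded, then also $N^{-1}\bar I_n\to f_n(\alpha,\gamma)$. On the other hand, for every $n\in(0,1)$ there are $\alpha$ and $\gamma$ at which both conclusions fail, with Gaussian $v_{11}$ and uniform binary symbols.*

For the operational consequence, let the input be any vector in $\{-1,1\}^K$, coded jointly over its coordinates. Let $\mathbf S$ be drawn afresh at each use and revealed only to the receiver. This describes long spreading codes, or a fast fading multiantenna link. Write $\mathcal E_N(\cdot)$ for the reliability function, that is, the best exponential decay rate of the block error probability per channel use.

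**COROLLARY 1.1.** *Assume* (a) *and* (b), *with $v_{11}$ Gaussian, or bounded and symmetric. Take $\mu_0$ uniform on $\{-1,1\}$ and set $\mathcal G(\zeta)=\zeta f_{1+\zeta}(\alpha,\gamma/(1+\zeta))$. Then $\mathcal G$ is concave and, for every $\mathcal R>\mathcal G'(1-)$,*

$$N^{-1}\mathcal E_N(N\mathcal R)\to\max_{0\le\zeta\le1}\{\mathcal G(\zeta)-\zeta\mathcal R\}.$$

The finer result needs more notation. Let $n\ge1$ and let $r$ minimize (1.3). In the scalar channel at $r$, draw $w$ with density proportional to the $n$th power of the output density. Then draw $\tau_1,\tau_2,\dots$ independently from the posterior. Denote this law by $\nu$, and let $\chi$ and $\chi_4$ be the posterior variance and fourth cumulant. Set

$$e=\alpha\nu(\chi),\qquad \kappa=\frac{\alpha}{2n}\nu(\chi_4),\qquad u=\frac\alpha2\operatorname{Var}_\nu(\chi),$$

$$t_3=\alpha\nu(\chi^2),\quad t_2=t_3+(n-2)\kappa,\quad t_1=t_3+(n-1)(\kappa+u),\quad \lambda_j=r^2t_j.$$

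By Lemma 2.1 below, $1/r=1/\gamma+e$, and the function in (1.3) has second derivative $(1-\lambda_1)/(2r^2)$ at $r$.

**THEOREM 1.2.** *Let $n\ge1$ be real and $\gamma>0$. Suppose that:*

(a) *the $v_{ik}$ are i.i.d. $N(0,1)$;*

(b) *$\alpha_N\to\alpha\in(0,\infty)$;*

(c) *the minimizer in* (1.3) *is unique and $\lambda_1<1$.*

*Then $\lambda_2,\lambda_3<1$, and there are continuous functions $\omega_0,\omega_1,\dots$ near $\alpha$ such that, for every $q$,*

$$\bar I_n=Nf_n(\alpha_N,\gamma)+\sum_{j=0}^{q-1}\frac{\omega_j(\alpha_N)}{N^j}+O(N^{-q}). \tag{1.4}$$

*For $n>1$,*

$$\omega_0=\frac{1}{2(n-1)}\log\Big[(1-\lambda_1)(1-\lambda_2)^{n-1}(1-\lambda_3)^{n(n-3)/2}\Big], \tag{1.5}$$

*and for $n=1$,*

$$\omega_0=\frac12\log(1-\lambda_2)-\frac14\log(1-\lambda_3)-\frac{r^2(\kappa+u)}{2(1-\lambda_3)}. \tag{1.6}$$

REMARK 1.1. Condition (c) allows (1.3) to have other local minima. For fixed $n$ and $\alpha$, it fails for at most countably many $\gamma$. Indeed, two minimizers produce a corner of $\gamma\mapsto f_n$, which is concave by (A.1). A degenerate minimizer makes $1/\gamma$ a critical value of the nonconstant analytic function $1/r-2\alpha i_n'(r)$.

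REMARK 1.2. The exponents $1$, $n-1$ and $n(n-3)/2$ in (1.5) are the multiplicities found by de Almeida and Thouless [6] for the Hessian at a symmetric saddle point. The formula remains exact when they are fractional or negative. More generally, each $\omega_j$ is the integral over $0\le\rho\le r$ of a rational function of $\rho,\alpha,n$ and moments of $\nu$. This rational function is the same for integer and noninteger $n$.

REMARK 1.3. For binary symbols and $n=1$, one has $\chi=1-\tanh^2(r+\sqrt r\,g)$ with $g\sim N(0,1)$, and $\chi_4=4\chi-6\chi^2$. For Gaussian symbols one would have $\kappa=u=0$. Then (1.6) becomes $\frac14\log(1-\lambda_3)$, the bias of $\frac12\log\det(\mathbf I+\gamma\mathbf S\mathbf S^T)$ given by [1]. We do not treat the corrections for non-Gaussian chips, where [16] shows that higher cumulants must enter.

### 1.2. *Random matrices and replicas.*

The role played in [16] by linear spectral statistics is played here by distances between posterior samples. Let $Q$ be the law of $(\mathbf S,\mathbf y)$ proportional to $Z(\mathbf y)^n\,d\mathbf y\,\mathbb P(d\mathbf S)$. Given $(\mathbf S,\mathbf y)$, let the *replicas* $\mathbf x^1,\mathbf x^2,\dots$ be independent posterior samples. When $n=1$, the triple $(\mathbf S,\mathbf y,\mathbf x^1)$ has the law (1.1). With $e$ evaluated at $\alpha_N$, define

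$$d_{ab}=\frac{|\mathbf x^a-\mathbf x^b|^2}{2N}-e\quad(a\ne b),\qquad d_{aa}=0.$$

**THEOREM 1.3.** *Under the conditions of Theorem* 1.2, *the following hold.*

(a) *If $F$ is a monomial of degree $p$ in the $d_{ab}$, then $E_QF=O(N^{-p/2})$. Moreover, $E_QF$ has a complete expansion in powers of $1/N$ whose coefficients are continuous functions of $\alpha_N$.*

(b) *The array $(\sqrt N d_{ab})_{a\neq b}$ converges in finite dimensional distributions to a centered Gaussian array. The covariance of two entries is $\sigma_0$, $\sigma_0+\sigma_1$ or $\sigma_0+2\sigma_1+\sigma_2$ according as they share $0$, $1$ or $2$ indices, where*

$$\sigma_2=\frac{t_3}{1-\lambda_3},\quad \sigma_2+(n-2)\sigma_1=\frac{nt_2}{2(1-\lambda_2)},\quad \sigma_2+2(n-1)\sigma_1+\binom n2\sigma_0=\frac{nt_1}{1-\lambda_1}. \tag{1.7}$$

*At $n=1,2$, the solution of* (1.7) *is extended by continuity in $n$, with $r,t_3,\kappa,u$ fixed.*

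**COROLLARY 1.2.** *Assume the conditions of Theorem* 1.2 *with $n=1$, and let $\hat{\mathbf x}=E(\mathbf x\mid\mathbf S,\mathbf y)$. Then*

$$\sqrt N\Big(\frac{|\mathbf x-\hat{\mathbf x}|^2}{N}-e\Big)\xrightarrow{D}N\Big(0,\ \frac{2t_3}{1-\lambda_3}+\frac{2(\kappa+u)}{(1-\lambda_3)^2}\Big).$$

In particular, the empirical version $(\gamma^{-1}+|\mathbf x-\hat{\mathbf x}|^2/N)^{-1}$ of the effective SIR $r$ is asymptotically Gaussian.

REMARK 1.4. The closest results known to us concern other models. Talagrand [19] found the exponential rate of the positive real moments in the Sherrington–Kirkpatrick model, and its overlap moments were expanded to all orders at high temperature in [4]. El Alaoui, Krzakala and Jordan [7] computed the constant order correction to the free energy of the spiked Wigner model. Liu and Yu [13] obtained a samplewise approximation with bounded error for the linear model with a spherical prior.

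Among our tools, the interpolation path is that of [12], its adaptive version is due to Barbier and Macris [2], and the cavity method follows [7, 20]. The first identity in (2.3) is the I–MMSE relation [9] in a Rényi form, for which see Milanian, Dytso and Cardone [14]. The main additional ingredients are an exponential concentration bound under $Q$, derived from differentiability of the limit alone, and an inequality which shows that $\lambda_1<1$ forces $\lambda_2,\lambda_3<1$.

Section 2 collects exact identities. Theorems 1.1, 1.3 and 1.2 are proved in Sections 3, 4 and 5, and the corollaries in Section 6. The concentration bound is proved in the Appendix. The letters $C,c$ denote positive constants which may change from line to line. The standard concentration inequalities that we use are in [5].

## 2. Some exact identities.

Let $\mu$ be a measure of mass at most one with bounded support, and let $\mathbf A$ be a matrix. Define $Z$ and $M$ as in (1.2), with $\mu,\mathbf A$ in place of $\mu_0^{\otimes K},\sqrt\gamma\mathbf S$. Expanding the square shows that $M$ depends on $\mathbf A$ only through $\mathbf J=\mathbf A^T\mathbf A$:

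$$M(\mu,\mathbf J)=E_{\mathbf g}\Big(\int e^{\mathbf g\cdot\mathbf x-\mathbf x^T\mathbf J\mathbf x/2}\mu(d\mathbf x)\Big)^n,\qquad \mathbf g\sim N(0,\mathbf J/n). \tag{2.1}$$

The pair $(\mu,\mathbf A)$ may be random. The tilted law $Q$, the posterior $\mu_{\mathbf y}$ and the replicas are defined as in Section 1.2, and $\mathbf z^a=\mathbf y-\mathbf A\mathbf x^a$. Stacking two matrices gives

$$EM(\mu,\mathbf J+\mathbf J')=EM(\mu,\mathbf J)\,E_QM(\mu_{\mathbf y},\mathbf J'). \tag{2.2}$$

Expectations of functions of replicas are always taken under $Q$.

*Sums over $n$ replicas.* Inside an expectation involving replicas $1,\dots,m$, we write

$$\sum_c\phi(c):=\phi(1)+\dots+\phi(m)+(n-m)\phi(m+1),$$

and define multiple sums by iteration. By exchangeability, this is the same as taking the ordinary sum over $\{1,\dots,\ell\}$, whose expectation is a polynomial in the large integer $\ell$, and evaluating it at $\ell=n$. Hence the algebraic identities of $n\times n$ matrices hold under the expectation for real $n$. Products of arrays are understood in this sense, and $P_{ab}=\delta_{ab}-1/n$.

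The joint weight of $m$ replicas has the form $Z^{n-m}\prod_{a\le m}e^{H(\mathbf x^a)}$ with $Z=\int e^Hd\mu$. Differentiating it therefore inserts the factor $\sum_c\partial H(\mathbf x^c)$.

**LEMMA 2.1.** (i) *If $n\ge1$, then given $(\mu,\mathbf A)$ we have $Ee^{\mathbf h\cdot\mathbf z^1}\le e^{|\mathbf h|^2/2}$ for all $\mathbf h$. Consequently, any $N$ coordinates $\mathbf z$ of $\mathbf z^1$ satisfy $Ee^{|\mathbf z|^2/4}\le2^{N/2}$.*

(ii) *Let $n>0$, let $\mathbf B$ be symmetric, and set $G(t)=\log EM(\mu,\mathbf J+t\mathbf B)$ and $q_{ab}=\frac12(\mathbf x^a-\mathbf x^b)^T\mathbf B(\mathbf x^a-\mathbf x^b)$. Write the covariances of $q_{12}$ with $q_{34},q_{13},q_{12}$ as $\beta_0$, $\beta_0+\beta_1$, $\beta_0+2\beta_1+\beta_2$. Then all $\beta_j\ge0$, and*

$$G'=-\frac{n-1}2Eq_{12},\qquad G''=\frac{n-1}{2n}\Big(\beta_2+2(n-1)\beta_1+\binom n2\beta_0\Big). \tag{2.3}$$

*In particular, $G''\ge c\operatorname{Var}(q_{12})$ when $n>1$.*

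PROOF. The expectation in (i) equals $e^{|\mathbf h|^2/2}\int Z(\mathbf y)^{n-1}Z(\mathbf y-\mathbf h)d\mathbf y/\int Z^n d\mathbf y$, so Hölder's inequality gives the first bound. Averaging over a Gaussian $\mathbf h$ gives the second.

For (ii), Gaussian integration by parts in (2.1) shows that each derivative in $t$ inserts

$$-\frac12\sum_{a,b}P_{ab}(\mathbf x^a)^T\mathbf B\mathbf x^b=-\frac1{2n}\sum_{a,b}q_{ab}.$$

Counting index patterns gives (2.3). The $\beta_j$ are the variances of the constant, linear and degenerate parts in the Hoeffding decomposition of $q_{12}$ given the data. □

For the rest of this section, $\mathbf S$ is Gaussian and $n\ge1$. We add the observation $\sqrt s\,\mathbf x+\mathbf z'$ with independent standard noise, so that $\mathbf J=\gamma\mathbf S^T\mathbf S+s\mathbf I$. Let $\varphi_N(\gamma,s)$ be the corresponding value of $\bar I_n/N$. From now on $\mathbf z^a=\mathbf y-\sqrt\gamma\mathbf S\mathbf x^a\in\mathbb R^N$. Put

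$$\Delta_{ab}=\frac{|\mathbf x^a-\mathbf x^b|^2}{2N},\qquad R_{ab}=\frac{\mathbf z^a\cdot\mathbf z^b}N,$$

and write $[X]=E(X_{11}-X_{12})$ for any array $X$. By (2.3), or by [9] if $n=1$,

$$2\partial_s\varphi_N=E\Delta_{12},\qquad 2\gamma\partial_\gamma\varphi_N=[R].$$

For an arbitrary number $e\ge0$, define

$$\rho=\frac\gamma{1+\gamma e},\quad d_{ab}=\Delta_{ab}-e1_{a\ne b},\quad D=-PdP,\quad \theta=\gamma(R-I)+\rho P.$$

**LEMMA 2.2.** *For every polynomial $F$ in the entries of $d$ and $\theta$,*

$$E\big(F\,(\theta-\rho^2D+\rho\theta D)_{ab}\big)=\frac1N\sum_{g\le h}E\Big(H_{gh}\frac{\partial F}{\partial\theta_{gh}}\Big). \tag{2.4}$$

*Here the $H_{gh}$ are polynomials in $d$ and $\theta$, with coefficients polynomial in $\gamma,\rho,e,n,1/n$.*

PROOF. Put $U=I-R$. Write $X\simeq X'$ if $E(F(X-X'))$ has the form of the right side of (2.4) for all $F$. Integrating the divergence in $\mathbf y$ of $F\mathbf z^a$ times the weight gives

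$$E\Big(F\sum_cU_{ac}\Big)=-\frac1NE(\mathbf z^a\cdot\nabla_{\mathbf y}F). \tag{2.5}$$

Since $\mathbf z^a\cdot\nabla_{\mathbf y}R_{gh}=R_{ag}+R_{ah}$, we have $\sum_cU_{ac}\simeq0$. This remains so after multiplication by a polynomial in $d$.

Next let $\mathbf w=\mathbf x^b-\mathbf x^{b'}$. The operator $\partial/\partial S_{ik}+\sqrt\gamma x^b_k\,\partial/\partial y_i$ sends $z_i^c$ to $\sqrt\gamma(x_k^b-x_k^c)$. Use it to integrate $E(S_{ik}z_i^aw_kF)$ by parts, and sum over $i,k$. This yields

$$R_{ab'}-R_{ab}=\frac{\sqrt\gamma\,\mathbf z^a\cdot\mathbf S\mathbf w}N\simeq\gamma\sum_cU_{ac}\frac{(\mathbf x^b-\mathbf x^c)\cdot\mathbf w}N=\gamma\sum_cU_{ac}(\Delta_{cb}-\Delta_{cb'}+\Delta_{bb'}).$$

The term with $\Delta_{bb'}$ may be dropped by (2.5). Applying $n^{-1}\sum_{b'}$ then gives $(U-I-\gamma U\Delta)P\simeq0$. Since $U\simeq UP$ and $-P\Delta P=eP+D$, we get

$$(1+\gamma e)U+\gamma UD\simeq P.$$

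Substitute $\gamma U=\rho P-\theta$ and multiply by $\rho$. □

Take $F=1$ and use $[D]=Ed_{12}$ and $[\theta]=\gamma[R]-\gamma+\rho$. With $h(e)=e/(1+\gamma e)$, we obtain

$$2\partial_\gamma\varphi_N=h(e)+h'(e)(2\partial_s\varphi_N-e)-\frac\rho{\gamma^2}[\theta D]. \tag{2.6}$$

## 3. Proof of Theorem 1.1.

*Gaussian chips.* Let $n>1$. We prove that, locally uniformly in $\gamma>0$ and $s\ge0$,

$$\varphi_N(\gamma,s)\to\varphi(\gamma,s):=\min_{0<\rho\le\gamma}\{\alpha i_n(s+\rho)+L(\rho/\gamma)\}. \tag{3.1}$$

By Lemma 2.1(ii), $\bar e=E\Delta_{12}$ is bounded and nonincreasing in $s$, and

$$\int_0^\infty\operatorname{Var}(\Delta_{12})\,ds\le C/N.$$

By Lemma 2.1(i), the entries of $\theta$ have $L^2$ norm at most $C\gamma$. Hence (2.6) with $e=\bar e$ gives

$$2\partial_\gamma\varphi_N=h(\bar e)+O\big(\operatorname{Var}(\Delta_{12})^{1/2}\big).$$

Fix $(\gamma_0,s_0)$ and solve $ds/d\gamma=-h'(a)$ backward from $s(\gamma_0)=s_0$. We use two choices of $a$: a constant, and $a=\bar e(\gamma,s)$. In both cases $h'(a)$ is nondecreasing in $s$, so the backward flow does not contract distances. With $\rho_0=s(0)-s_0=\int_0^{\gamma_0}h'(a)d\gamma\in(0,\gamma_0]$,

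$$\varphi_N(\gamma_0,s_0)=\alpha_Ni_n(s_0+\rho_0)+\frac12\int_0^{\gamma_0}\big(h(\bar e)-\bar eh'(a)\big)d\gamma+\text{error}. \tag{3.2}$$

Because the flow does not contract, the absolute error averaged over an interval of $s_0$ of length $\delta$ is $O((\delta N)^{-1/2})$.

If $a$ is constant, concavity gives $h(\bar e)-\bar eh'(a)\le h(a)-ah'(a)$. The integral term in (3.2) is then at most $L(\rho_0/\gamma_0)$, where $\rho_0=\gamma_0/(1+\gamma_0a)$ is arbitrary in $(0,\gamma_0]$. This is the upper bound.

If $a=\bar e$, concavity gives $h(\bar e)-\bar eh'(\bar e)\ge h(e)-eh'(\bar e)$ for every constant $e\ge0$. The integral term is then at least $\frac12(\log(1+\gamma_0e)-e\rho_0)$. At $e=1/\rho_0-1/\gamma_0$ this equals $L(\rho_0/\gamma_0)$, which is the lower bound.

Both sides of (3.1) are uniformly Lipschitz in $s$, so the choice $\delta=N^{-1/3}$ proves (3.1).

*Fixed signatures and general chips.* Fix $\mathbf S$, and let $\mathbf C$ be the mean posterior covariance of $\mathbf x$ under the tilted law. By (2.3), $\nabla_{\mathbf S}I_n=\gamma\mathbf S\mathbf C$. By Lemma 2.1(i), $\gamma\mathbf S\mathbf C\mathbf S^T\preceq E\mathbf z^1(\mathbf z^1)^T\preceq\mathbf I$. Therefore

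$$\|\nabla_{\mathbf S}I_n\|_{\mathrm{HS}}^2\le\gamma^2\|\mathbf S\mathbf C\mathbf S^T\|\operatorname{Tr}\mathbf C\le CK.$$

So $I_n$ is a $C$-Lipschitz function of $(v_{ik})$. For Gaussian chips, Gaussian concentration gives $|\bar I_n-EI_n(\mathbf S)|\le C$.

The first three derivatives of $I_n$ in a single entry $S_{ik}$ are polynomials in joint moments of the $z_i^c$ and $x_k^c$. By Lemma 2.1(i), they are bounded uniformly in $\mathbf S$. Replacing the entries one at a time by Gaussian ones thus changes $EI_n(\mathbf S)$ by at most

$$CN^2E\min(v_{11}^2/N,\ |v_{11}|^3/N^{3/2})+C\sqrt N=o(N).$$

The Efron–Stein inequality gives $\operatorname{Var}I_n(\mathbf S)\le CN$. This proves the convergence in probability.

If $v_{11}$ is bounded, changing $\delta N^2$ entries changes $I_n$ by at most $C\sqrt\delta N$. Concentration in Hamming distance then bounds the probability of a deviation $\varepsilon N$ from the median by $e^{-c(\varepsilon)N^2}$. Since $0<M_n\le1$, the convergence of $\bar I_n/N$ follows.

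*Failure for $n<1$.* Take binary symbols, Gaussian chips and $m=\sqrt n$. The inequality $(\sum a_{\mathbf x})^m\le\sum a_{\mathbf x}^m$ and a rescaling of $\mathbf y$ give $2^{Kn}M_n|_{\gamma}\le2^{Km}M_m|_{m\gamma}$. Jensen's inequality in $\mathbf S$ gives $\bar I_m|_{m\gamma}\le\frac N2\log(1+m\gamma\alpha_N)$. Together they show that

$$(1-n)\Big(\frac{\bar I_n}N-\alpha_N\log2\Big)\le(1-m)\Big(\frac12\log(1+m\gamma\alpha_N)-\alpha_N\log2\Big).$$

Set $\gamma=4^\alpha/\alpha$. As $N\to\infty$ and then $\alpha\to\infty$, the right side tends to $\frac12(1-m)\log m<0$.

In contrast, $\liminf_{\alpha\to\infty}(f_n-\alpha\log2)\ge0$. To see this, note that $i_n$ is increasing, $i_n'(0)=1/2$, and

$$\alpha i_n(r)+L(r/\gamma)-\alpha\log2\ge\alpha i_n(r)-\tfrac12\log(\alpha r)-\tfrac12.$$

Choose $\delta$ so that $i_n(r)\ge(1-\varepsilon)r/2$ on $(0,\delta]$. The right side is at least $\frac12\log(1-\varepsilon)$ there, and it is positive on $[\delta,\alpha]$ for large $\alpha$. For $r\ge\alpha$, use instead $L\ge0$ and

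$$i_n(r)\ge\log2+(1-n)^{-1}\log\Phi(\sqrt{nr}),$$

where $\Phi$ is the normal distribution function. This bound follows by keeping only the nearer symbol in $Z$.

Thus $\limsup\bar I_n/N<f_n$ for large $\alpha$. By Markov's inequality, $I_n(\mathbf S)\le\bar I_n+O_p(1)$, so the other conclusion fails too. □

## 4. Proof of Theorem 1.3.

Denote the given value of $\gamma$ by $\gamma_*$. By (c) and the implicit function theorem, the minimizer remains unique and nondegenerate, and varies continuously, for loads near $\alpha$. In Sections 4 and 5 all scalar quantities are evaluated at $\alpha_N$. We prove the theorem uniformly along the path

$$\gamma=\frac\rho{1-e\rho},\qquad s=r-\rho,\qquad 0<\rho\le r, \tag{4.1}$$

with $\lambda_j$ in (1.7) replaced by $\rho^2t_j$. The endpoint $\rho=r$ is the original system.

Write $E^\circ$ for the tilted expectation in the system of the first $K-1$ users, with the same $\gamma,s,e$. The symbols $|\theta|$ and $|d|$ denote maxima over finitely many entries. The following is proved in the Appendix.

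**PROPOSITION 4.1.** *For each $\delta>0$ there is $c>0$ such that $Q(|\theta|>\delta)\le e^{-cN}$ for large $N$, uniformly along* (4.1), *in both systems.*

**LEMMA 4.1.** *If $\lambda_1<1$, then $\lambda_2<1$ and $\lambda_3<1$.*

PROOF. Let $\ell(w)$ be the logarithm of the scalar output density. Then $\ell''=r\chi-1$ and $\chi''=r\chi_4$. Two integrations by parts give

$$r\nu(\chi_4)=\nu\big(\chi(n\ell''+n^2\ell'^2)\big)\ge n\nu\big(\chi(r\chi-1)\big).$$

Since $re<1$, it follows that $2r^2\kappa\ge\lambda_3-re>\lambda_3-1$. If $\kappa\ge0$, then $\lambda_2,\lambda_3\le\lambda_1$. If $\kappa<0$, then $\lambda_3<1+2r^2\kappa<1$ and $\lambda_2\le\lambda_3-r^2\kappa<1$. □

*Removing one user.* Give *weight* $1$ to each entry of $d$ or $\theta$, and weight $2$ to $1/N$. Write $\tau_a=x_K^a$, and let $d^\circ_{ab}=d_{ab}-(\tau_a-\tau_b)^2/(2N)$.

**LEMMA 4.2.** *There is a number $\mathcal N>0$ such that, for all polynomials $g,F$ and all $q\ge1$,*

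$$\mathcal N E\big(g(\tau)F(d^\circ)\big)=E^\circ\Big(F(d)\Big\{\nu(g)+\frac12\sum_{c,c'}\nu(g\tau_c\tau_{c'})\theta_{cc'}+H\Big\}\Big)+O\big(E^\circ|F|(|\theta|^q+N^{-q/2})+e^{-cN}\big).$$

*Here $H$ is a polynomial in $\theta$ and $1/N$, all of whose terms have weight at least $2$.*

PROOF. For $0\le t\le1$, take $\mathbf a\sim N(0,t\mathbf I_N/N)$ and $\xi\sim N(0,(r-t\rho)/n)$, independent of each other and of the smaller system. With the residuals $\mathbf z^c$ of that system, set

$$h_c=\sqrt\gamma\,\mathbf a\cdot\mathbf z^c,\qquad \ell_c=\exp\big(\tau_c(h_c+\xi)-\tfrac12\tau_c^2(\gamma|\mathbf a|^2+r-t\rho)\big).$$

Let $Z_t$ be the average of $\ell_1$ over $\tau_1\sim\mu_0$ and over the posterior of the smaller system. For $m\ge n$ exceeding all the indices in $g$ and $F$, put

$$\Psi(t)=E^\circ E_{\mathbf a,\xi}\Big(F(d)\,Z_t^{\,n-m}\int g(\tau)\prod_{c\le m}\ell_c\,\mu_0(d\tau_c)\Big).$$

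At $t=1$, the vector $\mathbf a$ plays the role of $\mathbf s_K$. Expanding the squares in the full weight shows that $\Psi(1)$ is a positive multiple of $E(gF(d^\circ))$. Also, $\Psi(0)$ is a positive multiple of $\nu(g)E^\circ F$. Neither multiple depends on $g$ or $F$, and the second is bounded above and below.

The derivative in $t$ acts on the integrand as $\frac1{2N}\nabla_{\mathbf a}^2-\frac\rho{2n}\partial_\xi^2+\partial_t$. With $V=\sum_c\tau_c^2$, its action on the weight inserts

$$\frac12\sum_{c,c'}\tau_c\tau_{c'}\theta_{cc'}-\frac{\gamma V}N\sum_c\tau_ch_c+\frac{\gamma^2V^2|\mathbf a|^2}{2N}.$$

Give weight $-1$ to each $h_c$ and to $|\mathbf a|^2$. Each inserted term then has weight $1$. Later derivatives also act on the factors $h_c$ and $|\mathbf a|^2$. Since

$$N^{-1}\nabla h_c\cdot\nabla h_{c'}=\gamma R_{cc'}=(\theta+\gamma I-\rho P)_{cc'},\qquad \mathbf a\cdot\nabla h_c=h_c,\qquad \nabla^2|\mathbf a|^2=2N,$$

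these operations too raise the weight by at least $1$. Thus each term of $\Psi^{(j)}$ has weight at least $j$ in $\theta$ and $1/N$ alone. At $t=0$ we have $\mathbf a=0$, so Taylor's formula gives the asserted polynomial.

It remains to bound $\Psi^{(q)}(t)$. Since $\mu_0$ is centered, Jensen's inequality gives $Z_t\ge e^{-C(1+|\mathbf a|^2)}$. Therefore integration over $\mathbf a,\xi,\tau$ contributes a factor of at most $C\exp(C\max_c\gamma R_{cc})$. This is bounded on $\{|\theta|\le1\}$. The complement contributes $O(e^{-cN})$, by Proposition 4.1, Lemma 2.1(i) and the Cauchy–Schwarz inequality. □

*The linear operator.* For $a\ne b$, let $\psi_{ab}=(\tau_a-\tau_b)^2/2-e/\alpha_N$, so that $\nu(\psi_{ab})=0$. Symmetry among the users gives

$$E(d_{ab}F(d))=\alpha_NE(\psi_{ab}F(d)). \tag{4.2}$$

Define

$$(Td)_{ab}=\frac{\alpha_N}2\sum_{c,c'}\nu(\psi_{ab}\tau_c\tau_{c'})D_{cc'}.$$

The rows of $D$ sum to zero, so the $\tau_c$ may be centered at their posterior mean. The formula for the covariance of two quadratic forms in i.i.d. variables, applied conditionally on $w$, gives

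$$(Td)_{ab}=\frac{t_3}2(D_{aa}+D_{bb}-2D_{ab})+\frac{n\kappa}2(D_{aa}+D_{bb})+u\operatorname{Tr}D.$$

Put $d_{a\cdot}=\sum_cd_{ac}$ and $d_{\cdot\cdot}=\sum_ad_{a\cdot}$. Then $D_{aa}=2d_{a\cdot}/n-d_{\cdot\cdot}/n^2$ and $D_{aa}+D_{bb}-2D_{ab}=2d_{ab}$. Hence

$$(Td)_{ab}=t_3d_{ab}+\kappa(d_{a\cdot}+d_{b\cdot})+\frac{u-\kappa}n\,d_{\cdot\cdot}. \tag{4.3}$$

Summing over $b\ne a$ shows that $(Td)_{a\cdot}-t_2d_{a\cdot}$ is a multiple of $d_{\cdot\cdot}$. Summing again gives $(Td)_{\cdot\cdot}=t_1d_{\cdot\cdot}$.

Consequently, the numbers $E(F\,(d-\rho^2Td)_{ab})$, for all $a\ne b$, determine $E(Fd_{\cdot\cdot})$, $E(Fd_{a\cdot})$ and $E(Fd_{ab})$ in turn. The system is triangular, with diagonal entries $1-\rho^2t_j$. These are bounded below by Lemma 4.1. We refer to this step as *inversion*.

*Moment bounds.* Let $p$ be even and $m_p=Ed_{12}^p+N^{-p/2}$. Define $m_p^\circ$ likewise in the smaller system. Apply Lemma 2.2 with $F=\theta_{ab}^{p-1}$ and discard the event $|\theta|>1$. This gives

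$$E|\theta|^p\le CE|\theta|^{p-1}|d|+CN^{-1}E|\theta|^{p-2}+O(e^{-cN}).$$

By Young's inequality, $E|\theta|^p\le Cm_p$. Similarly, $E^\circ|\theta|^p\le Cm_p^\circ$.

By Proposition 4.1, an extra factor of $\theta$ turns any such bound into $o(m_p^\circ)$. Lemma 4.2 with $q=1$, together with $|d-d^\circ|\le C/N$, therefore shows that $\mathcal N\to1$. It also shows that $EF=E^\circ F+o(m_p^\circ)$ for monomials $F$ of degree $p$. In particular, $m_p/m_p^\circ\to1$.

Now let $F$ be a monomial of degree $p-1$. Replacing $F(d)$ by $F(d^\circ)$ on the right of (4.2) costs $O(N^{-1}m_p^{1-2/p})$. Apply Lemma 4.2 with $q=2$, and use Lemma 2.2 to replace $\theta$ by $\rho^2D-\rho\theta D$. The result is

$$E\big(F\,(d-\rho^2Td)_{ab}\big)=O(N^{-1}m_p^{1-2/p})+o(m_p).$$

Inversion with $F=d_{12}^{p-1}$ gives $m_p=O(N^{-p/2})$. By Hölder's inequality, every term of weight $j$ then has expected absolute value $O(N^{-j/2})$, in both systems.

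*The expansion.* Fix $q$, and write $\equiv$ for equality up to $O(N^{-q/2})$. Lemma 2.2 replaces a term containing $\theta$ by terms of higher weight and terms of the same weight with fewer factors $\theta$. So $\theta$ can be eliminated in finitely many steps without lowering the weight.

Expand a monomial $F(d)$ around $d^\circ$, apply Lemma 4.2, and eliminate $\theta$. This gives

$$\mathcal NEF\equiv E^\circ(F+\text{terms of higher weight}).$$

By downward induction on the weight,

$$E^\circ F\equiv\mathcal NE(F+\text{terms of higher weight}).$$

Treat the right side of (4.2) in the same way, and use the last relation to return to the full system. The factor $\mathcal N$ cancels. For $F$ of degree $p-1$, with any $p\ge1$, we get

$$E\big(F\,(d-\rho^2Td)_{ab}\big)\equiv\frac{\alpha_N}N\sum_{c<c'}\nu(\psi_{ab}\psi_{cc'})\,E\frac{\partial F}{\partial d_{cc'}}+E(\text{terms of weight}>p). \tag{4.4}$$

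After inversion, (4.4) expresses the expectation of a nonconstant monomial through terms of higher weight and terms of the same weight and lower degree. The procedure terminates, leaving a polynomial in $1/N$. Its coefficients are rational in $\rho,\alpha_N,n$ and the moments of $\nu$. The only denominators are powers of $n$, $1-e\rho$ and the $1-\rho^2t_j$. This proves (a), also for monomials containing $\theta$.

At leading order, the inverted form of (4.4) is Wick's recursion for Gaussian moments. The covariance $\Sigma_{ab}$ of the entries $ab$ and $12$ solves

$$(\Sigma-\rho^2T\Sigma)_{ab}=\alpha_N\nu(\psi_{ab}\psi_{12})=2u+\frac{n\kappa+t_3}2\,k+t_31_{k=2},\qquad k=|\{a,b\}\cap\{1,2\}|.$$

Write $\Sigma_{ab}=\sigma_0+\sigma_1k+\sigma_21_{k=2}$. Then

$$\Sigma_{1\cdot}-\Sigma_{3\cdot}=\sigma_2+(n-2)\sigma_1,\qquad \tfrac12\Sigma_{\cdot\cdot}=\sigma_2+2(n-1)\sigma_1+\binom n2\sigma_0.$$

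By (4.3), $T$ multiplies $\sigma_2$ by $t_3$, and these two combinations by $t_2$ and $t_1$. For the right side of the equation, the three quantities equal $t_3$, $nt_2/2$ and $nt_1$. This is (1.7). Inversion shows that the $\sigma_j$ are rational in $n$ and regular at the given $n$, which covers $n=1,2$. The method of moments gives (b). □

## 5. Proof of Theorem 1.2.

Along (4.1) we have $ds/d\gamma=-h'(e)=-\rho^2/\gamma^2$. So (2.6) reads

$$\frac d{d\gamma}\big(\varphi_N-L(\rho/\gamma)\big)=-\frac\rho{2\gamma^2}[\theta D].$$

At the start of the path, $\varphi_N=\alpha_Ni_n(r)$. Lemma 2.2, tested against the entries of $D$, gives $[\theta D]=\rho^2[D^2]-\rho[\theta D^2]$. We obtain the exact formula

$$\bar I_n-Nf_n(\alpha_N,\gamma_*)=-\frac N2\int_0^r\big(\rho[D^2]-[\theta D^2]\big)\,d\rho. \tag{5.1}$$

By Section 4, the integrand has a complete expansion beginning at order $1/N$, uniformly in $\rho$. This proves (1.4).

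Only $[D^2]$ contributes to $\omega_0$. Since the rows of $D$ sum to zero,

$$(n-1)[D^2]=E\operatorname{Tr}D^2=E\Big(\sum_{a,b}d_{ab}^2-\frac2n\sum_ad_{a\cdot}^2+\frac{d_{\cdot\cdot}^2}{n^2}\Big).$$

Counting index patterns and using (1.7) along the path, we find that, up to $o(1)$,

$$\begin{aligned}N[D^2]&=\sigma_0+\frac{4(n-1)}n\sigma_1+\Big(n-2+\frac2n\Big)\sigma_2\\&=\frac2{n-1}\Big(\frac{t_1}{1-\rho^2t_1}+\frac{(n-1)t_2}{1-\rho^2t_2}+\frac{n(n-3)}2\,\frac{t_3}{1-\rho^2t_3}\Big).\end{aligned}$$

These are identities between rational functions of $n$. They therefore hold at $n=1$ as limits, with $\rho,t_3,\kappa,u$ fixed. Integration in (5.1) gives (1.5), and its limit is (1.6). □

## 6. Proofs of Corollaries 1.1 and 1.2.

For an input law $\mathsf p$, Gallager's function is

$$E_0(\zeta)=-\log E\int\Big(\sum_{\mathbf x}\mathsf p(\mathbf x)\,p(\mathbf y\mid\mathbf x,\mathbf S)^{1/(1+\zeta)}\Big)^{1+\zeta}d\mathbf y,\qquad\zeta\ge0.$$

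The expectation is convex in $\mathsf p$ and invariant under sign changes of the coordinates. Hence the uniform law maximizes $E_0$. For that law, rescaling $\mathbf y$ by $\sqrt{1+\zeta}$ shows that $E_0(\zeta)=\zeta\bar I_{1+\zeta}$, evaluated at $\gamma/(1+\zeta)$.

The function $E_0$ is concave, with slope between $0$ and $K\log2$ [8]. By Theorem 1.1, $E_0/N\to\mathcal G$ locally uniformly, and so $\limsup E_0'(1)/N\le\mathcal G'(1-)$.

The random coding and sphere packing bounds [8, 15] place $\mathcal E_N(N\mathcal R)$ between the suprema of $E_0(\zeta)-\zeta N\mathcal R$ over $[0,1]$ and over $[0,\infty)$. These coincide once $N\mathcal R>E_0'(1)$. This proves Corollary 1.1.

For Corollary 1.2, identify $\mathbf x$ with $\mathbf x^1$. Then

$$N^{-1}|\mathbf x^1-\hat{\mathbf x}|^2-e=2E(d_{12}\mid\mathbf S,\mathbf y,\mathbf x^1)-E(d_{23}\mid\mathbf S,\mathbf y).$$

Replacing the conditional expectations by averages over $m$ further replicas causes an $L^2$ error $O((mN)^{-1/2})$. Apply Theorem 1.3(b) and let $m\to\infty$. The limit is Gaussian with variance $\sigma_0+4\sigma_1$. Differentiating the last equation of (1.7) in $n$ at $n=1$ gives the stated value. □

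## APPENDIX: PROOF OF PROPOSITION 4.1

By compactness, it suffices to treat a sequence along which $\rho$ converges. If the limit is $0$, the claim follows from Lemma 2.1(i) and the definition of $\theta$. Otherwise the parameters converge to a point $(\gamma,s)$ of the limiting path, with $\gamma>0$. We use only this convergence and that of the load, so both systems are covered. The dependence of the parameters on $N$ is suppressed.

*Step 1: Differentiability.* Put $i^*(e')=\sup_{r'\ge0}\{\alpha i_n(r')-r'e'/2\}$. Since $i_n$ is concave and increasing, the function in (3.1) can be written as

$$\varphi(\gamma,s)=\min_{e'\ge0}\Omega(e'),\qquad\Omega(e')=\tfrac12\log(1+\gamma e')+\tfrac12se'+i^*(e'). \tag{A.1}$$

A minimizer $e'$ yields the minimizer $\gamma/(1+\gamma e')$ in (3.1). So $e$ is the only minimizer at $(\gamma_*,0)$. Along the path,

$$2\Omega(e')-2\Omega(e)=\{\log(1+\rho(e'-e))-\rho(e'-e)\}+r(e'-e)+2i^*(e')-2i^*(e).$$

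The term in braces is nonincreasing in $\rho$. Hence $e$ is the only minimizer on the whole path, and $\partial_\gamma\varphi$ exists and equals $Y/2$, where $Y=e/(1+\gamma e)$.

Our main task is to show that, for each $\delta>0$,

$$Q(|R_{11}-R_{12}-\gamma Y|>\delta)\le e^{-cN}. \tag{A.2}$$

First let $n>1$, and put $\bar n=\max(n,2)$. Call an event *rare* if its probability is at most $e^{-c(n-1)N}$ for large $N$.

Since $M_n\le1$ and $EM_n\ge e^{-CN}$, there is $C_0\ge Y+1$ such that $\sup_{\mathbf x}|\mathbf S\mathbf x|^2>C_0N$ has $Q$-probability at most $e^{-N}$. Fix a small $\varepsilon>0$, and set $\vartheta=\varepsilon^3/(256\bar nC_0)$. Choose $\eta\in(0,\gamma)$ such that

$$|\varphi(\gamma-\eta+t,s)-\varphi(\gamma-\eta,s)-Yt/2|<\vartheta\eta,\qquad t=\eta,\ 2\eta. \tag{A.3}$$

Steps 2–4 use only (A.3), and their constants $c,C$ are uniform for $1<n\le2$.

Split the observation of $\mathbf X=\mathbf S\mathbf x$ into an earlier one $\mathbf y_-$ of strength $\gamma-\eta$ and a later one $\mathbf w$ of strength $\eta$. Then $\sqrt\gamma\,\mathbf y=\sqrt{\gamma-\eta}\,\mathbf y_-+\sqrt\eta\,\mathbf w$. Let $\mu$ be the posterior law of $\mathbf X$ given everything except $\mathbf w$, and let $\mu_{\mathbf w}$ be the final posterior. Denote the tilted expectation at $(\gamma-\eta,s)$ by $E_-$. By (2.2), (3.1) and (A.3), the function

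$$H(t)=\frac{\log E_-M(\mu,t\mathbf I)}{(n-1)N}+\frac{Yt}2$$

satisfies $|H(\eta)|,|H(2\eta)|\le\vartheta\eta$ for large $N$.

*Step 2: Small balls have little mass.* Let $\mathcal B$ be a ball of squared radius $N(Y-\varepsilon)$. Restricting $\mu_{\mathbf w}$ to $\mathcal B$ and using (2.3) gives

$$M(\mu_{\mathbf w},\eta\mathbf I)\ge\mu_{\mathbf w}(\mathcal B)^ne^{-(n-1)N\eta(Y-\varepsilon)/2}.$$

Therefore, by (2.2),

$$E_Q\sup_{\mathcal B}\mu_{\mathbf w}(\mathcal B)^n\le e^{-(n-1)N\eta(\varepsilon/2-2\vartheta)}. \tag{A.4}$$

*Step 3: A short list of larger balls.* Put $b=\varepsilon^2\eta$ and $t_0=b/(8\bar nC_0)$. Remove from $\mu$, one after another, open balls of squared radius $N(Y+\varepsilon)$ whose remaining mass exceeds $e^{-bN}$. Rational centers may be used. This produces at most $e^{bN}$ centers $\mathbf m_j$. It leaves a measure $\mu_*$ which gives mass at most $e^{-bN}$ to every such ball. Set $\mu_*=0$ if $\sup_{\mathbf x}|\mathbf S\mathbf x|^2>C_0N$. We claim that

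$$M(\mu_*,t_0\mathbf I)\le e^{-(n-1)Nt_0(Y+\varepsilon/2)/2}. \tag{A.5}$$

This is clear if the left side is below $e^{-bN/4}$. Otherwise $M(\mu_*,t\mathbf I)\ge e^{-bN/4}$ for all $t\le t_0$. Under the tilted law of $(\mu_*,t\mathbf I)$, consider the event that a replica lies within squared distance less than $N(Y+\varepsilon)$ of its posterior mean. By the Cauchy–Schwarz inequality in (2.1), its probability is at most

$$\frac{e^{-bN/2}}{M(\mu_*,t\mathbf I)}E_{\mathbf g}\Big(\int e^{2\mathbf g\cdot\mathbf X}d\mu_*\Big)^{n/2}\le e^{-bN/4+nC_0tN}\le e^{-bN/8}.$$

Integrating the first identity of (2.3) over $[0,t_0]$ now gives (A.5).

Define $H_*$ as $H$, with $\mu_*$ in place of $\mu$. It is convex by Lemma 2.1, and

$$H_*(t_0)\le-\varepsilon t_0/4,\qquad H_*(2\eta)\le H(2\eta)\le\vartheta\eta.$$

Since $t_0\le\eta$, it follows that

$$H_*(\eta)-H(\eta)\le-\varepsilon t_0/8+2\vartheta\eta=-\varepsilon t_0/16.$$

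By Hölder's inequality, the $Q$-probability that $\mathbf X^1$ lies in the part carried by $\mu_*$ is at most $(E_-M(\mu_*,\eta\mathbf I)/E_-M(\mu,\eta\mathbf I))^{1/n}$. So it is rare for $\mathbf X^1$ to miss all the removed balls.

*Step 4: Choosing one center.* Let $\mathbf m$ be the center which minimizes $|\mathbf w-\sqrt\eta\,\mathbf m_j|$. Apply Lemma 2.1(i) conditionally on the earlier data, and take a union bound. Outside a rare event,

$$|(\mathbf w-\sqrt\eta\,\mathbf X^1)\cdot(\mathbf m_i-\mathbf m_j)|\le3\sqrt{bN}\,|\mathbf m_i-\mathbf m_j|\quad\text{for all }i,j.$$

The minimality of $\mathbf m$ then gives $|\mathbf X^1-\mathbf m|\le|\mathbf X^1-\mathbf m_j|+6\varepsilon\sqrt N$ for all $j$. By Step 3,

$$|\mathbf X^1-\mathbf m|^2\le N(Y+C\varepsilon).$$

Let $\mathbf v$ be any function of the data and the other replicas. By (A.4), outside a rare event,

$$|\mathbf X^1-\mathbf m\pm\sqrt\varepsilon\,\mathbf v|^2\ge N(Y-\varepsilon).$$

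Taking $\mathbf v=0$ shows that $|\mathbf X^1-\mathbf m|^2=N(Y+O(\varepsilon))$. If $|\mathbf v|\le C\sqrt N$, we also get $|\mathbf v\cdot(\mathbf X^1-\mathbf m)|\le C\sqrt\varepsilon N$. The same holds for $\mathbf X^2$.

Use this with $\mathbf v=\mathbf X^2-\mathbf m$ and with $\mathbf v=\mathbf y-\sqrt\gamma\,\mathbf m$. The latter has norm $O(\sqrt N)$ outside a rare event, by Lemma 2.1(i). Since $\mathbf z^a=(\mathbf y-\sqrt\gamma\,\mathbf m)-\sqrt\gamma(\mathbf X^a-\mathbf m)$, we find that

$$R_{11}-R_{12}=\gamma Y+O(\sqrt\varepsilon)$$

outside a rare event. This proves (A.2) for $n>1$.

*Step 5: The case $n=1$.* Write $Q_n$ to display the order. Choose $\eta$ so that (A.3) holds at $n=1$. By continuity of $i_n$ in $n$, it also holds at $n=1+t$ for all small $t>0$, with the same $Y$. So the event $\mathcal A$ in (A.2) satisfies $Q_{1+t}(\mathcal A)\le e^{-ctN}$ for large $N$, with $c$ independent of $t$.

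Put $\Lambda=-\log Z$. The law $Q_{1+t}$ is $Q_1$ reweighted by $e^{-t\Lambda}$. Hence, with expectations under $Q_1$,

$$Q_1(\mathcal A)^2\le Q_{1+t}(\mathcal A)\,Ee^{t\Lambda}\,Ee^{-t\Lambda}.$$

It is therefore enough to prove that

$$\limsup_NN^{-1}\log Ee^{\pm t(\Lambda-E\Lambda)}=o(t)\qquad\text{as }t\downarrow0. \tag{A.6}$$

Let $\mathbf A$ be the stacked matrix and $\tilde{\mathbf z}$ the stacked noise. Then

$$\Lambda=\tfrac12|\tilde{\mathbf z}+\mathbf A\mathbf x|^2-\log\int e^{(\tilde{\mathbf z}+\mathbf A\mathbf x)\cdot\mathbf A\mathbf x'-|\mathbf A\mathbf x'|^2/2}\mu_0^{\otimes K}(d\mathbf x').$$

The convex set $\{\|\mathbf S\|\le C,\ |\tilde{\mathbf z}|\le C\sqrt N\}$ has probability at least $1-e^{-cN}$. On it, $\Lambda$ is $C\sqrt N$-Lipschitz in the standard Gaussian variables $(v_{ik},\tilde{\mathbf z})$. It is also a difference of two convex $C\sqrt N$-Lipschitz functions of $\mathbf x$ on a cube.

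Moreover, $0\le\Lambda\le C(|\tilde{\mathbf z}|^2+N\|\mathbf S\|^2+N)$, so that $Ee^{t\Lambda}\le e^{CtN}$ for small $t>0$. Gaussian concentration and Talagrand's convex concentration inequality now give

$$Q_1(|\Lambda-E\Lambda|>\delta'N)\le e^{-c(\delta')N}\qquad\text{for every }\delta'>0.$$

By the Cauchy–Schwarz inequality, the expectation in (A.6) is at most $e^{t\delta'N}+e^{CtN-c(\delta')N/2}$. This proves (A.6), and hence (A.2).

*Step 6: The diagonal entry.* Let $W=nR_{11}-(n-1)\gamma Y-1$. For small real $\lambda$, the identity (2.5) applies to $F=e^{\lambda NW}$ and gives

$$E\,e^{\lambda NW}\big\{R_{11}+(n-1)R_{12}-1-2n\lambda R_{11}\big\}=0.$$

By (A.2) and Lemma 2.1(i), outside an exponentially unlikely event the term in braces is bounded and lies within $\delta/2$ of $W$, provided $|\lambda|$ is small. After decreasing $|\lambda|$, the exceptional event contributes $O(1)$ to the expectation.

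For $\lambda>0$, the negative part of the expectation is thus $O(e^{\lambda N\delta/2})$. On $\{W>\delta\}$, outside the exceptional event, the integrand is at least $\frac\delta2e^{\lambda N\delta}$. Hence $Q(W>\delta)\le e^{-cN}$. A negative $\lambda$ gives the other tail.

Finally, since $\gamma Y=1-\rho/\gamma$, we have, up to a deterministic $o(1)$,

$$\theta_{11}=\gamma W/n,\qquad \theta_{11}-\theta_{12}=\gamma(R_{11}-R_{12}-\gamma Y).$$

This completes the proof. □
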